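\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\Fr{{\rm Fr}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\Fl{{\mathcal Fl}}
\newcommand\Wt{\widetilde{W}}
\newcommand\Adm{{\rm Adm}}
\newcommand\Ext{{\rm Ext}}
\newcommand\GL{{\rm GL}}
\newcommand\gr{{\rm gr}}
\newcommand\hgt{{\rm ht}}
\newcommand\pure{{\rm pure}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{kor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{Sharp bounds in each degree for the weights of nearby cycles on
affine flag manifolds}
\author{Claude}
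\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field
$F$, let $\cB$ be an Iwahori subgroup of its loop group, and let $\Fl$ be
the affine flag variety over an algebraic closure $k$ of the residue field.
(If $F$ is $p$-adic we use Witt vectors and work up to perfection.) The
$\cB$-orbits $\cB_w \subset \Fl$ are affine spaces of dimension $\ell(w)$,
indexed by the Iwahori-Weyl group $\Wt = \Lambda \rtimes W$. For $\lambda
\in \Lambda$ we put $\ell(\lambda) = \ell(t_\lambda)$, and we let
$\Adm(\lambda)$ be the set of elements lying below some $W$-conjugate of
the translation $t_\lambda$ in the Bruhat order.

Fix a dominant geometric coweight $\mu$, and denote its image in $\Lambda$
by the same letter. The associated local model degenerates a Schubert
variety of dimension $d = \ell(\mu)$ in the affine Grassmannian to the
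union of the $\cB_w$ with $w \in \Adm(\mu)$. Let $R\Psi_\mu$ be the nearby
cycles of the intersection complex $IC_\mu = j_{!*}\Ql[d]$, and put
$$ R^j\Psi_\mu = \cH^{j-d}(R\Psi_\mu). $$
Finite extensions of the base do not change weights. So we assume that $G$
is residually split, we form nearby cycles over a splitting field of $G$,
with residue field $\F_q$, and we fix a lift $\Fr_q$ of the geometric
Frobenius. For split groups over $\F_q(\!(t)\!)$ these are Gaitsgory's
central sheaves \cite{Ga}. Everything below also applies to the models of
Haines and Ng\^o \cite{HN} for $\GL_n$ and ${\rm GSp}_{2n}$ over $\Z_p$.

In these two split settings, G\"ortz and Haines \cite{GH1,GH2} studied the
function $m(R\Psi_\mu,w) = \sum_i m(R\Psi_\mu,w,i)q^i$, where
$m(R\Psi_\mu,w,i)$ is the multiplicity of $IC_w(-i)$ in $R\Psi_\mu$. Write
$r = \ell(\mu) - \ell(w)$. Their Theorem 1.1 in \cite{GH2} says that
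$m(R\Psi_\mu,w)$ is a polynomial of degree at most $r$ or, equivalently,
that
\begin{equation} \label{eq:GH}
\mbox{the weights of $(R^j\Psi_\mu)_w$ are at most $j + r$.}
\end{equation}

Our main theorem replaces (\ref{eq:GH}) by the exact value of the largest
weight, at every point and in every degree, and it supplies a lower bound.
We write $\pi$ for the projection from $\Fl$ to the flag variety of the
special parahoric subgroup with Weyl group $W$.

\begin{thm} \label{main}
Let $w \in \Adm(\mu)$ and $r = \ell(\mu) - \ell(w)$. The eigenvalues of
$\Fr_q$ on $(R^j\Psi_\mu)_w$ are integral powers of $q$. Let $h^{j,i}_w$ be
the multiplicity of $q^i$.
\begin{enumerate}
\item[(a)] We have $h_w^{j,i} = 0$ unless $0 \le j \le r$ and $j \le 2i \le
2j$.
\item[(b)] We have $h_w^{j,j} \neq 0$ for all $0 \le j \le r$. Thus the
largest weight of $(R^j\Psi_\mu)_w$ is exactly $2j$.
\item[(c)] We have $h_w^{j,i} = h_w^{j+r-2i,\,r-i}$. Moreover $\bigoplus_j
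(R^j\Psi_\mu)_w$ carries an operator $\eta$ raising $(j,i)$ by $(2,2)$,
such that $\eta^n$ is injective on the $(j,i)$-part whenever $0 \le 2n \le
r - 2i$.
\item[(d)] Among the sets $\Adm(\lambda)$ containing $w$ there is a
smallest one, $\Adm(\lambda_w)$ with $\lambda_w$ dominant, and
$$ h_w^{2i,i} = h_w^{r,r-i} = \dim \cH^{2i-d}(\pi_*R\Psi_\mu)_{\lambda_w}.
$$
In particular $h^{0,0}_w = h^{r,r}_w = 1$.
\end{enumerate}
\end{thm}

So (\ref{eq:GH}) is attained for $j = r$ and for no other $j$. For even
$r$, part (c) is a ``curious hard Lefschetz'' theorem. If $G$ is split then
$\pi_*R\Psi_\mu = IC_\mu$, and by \cite{Lu} part (d) says that the top
cohomology of every stalk is given by a Kostka-Foulkes polynomial:
$$ \sum_i h_w^{r,i} q^i = q^{\,r - \langle \rho,\, \mu - \lambda_w \rangle}
K_{\mu,\lambda_w}(q). $$
For the multiplicities we obtain the following. That the degree equals
$\ell(\mu) - \ell(w)$ was observed in examples in \cite{GH1}.

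\begin{kor} \label{mult}
For $w \in \Adm(\mu)$, the function $m(R\Psi_\mu,w)$ is a monic polynomial
in $q$ of degree exactly $\ell(\mu) - \ell(w)$.
\end{kor}

The next result determines the best possible bound in terms of $j$ and $r$,
both for all groups and for split groups.

\begin{thm} \label{sharp}
Fix $r \ge 0$. There is a triple $(G,\mu,w)$ with $\ell(\mu) - \ell(w) = r$
such that $h_w^{j,i} \ne 0$ for every pair $(j,i)$ allowed by Theorem
\ref{main}(a). The pairs which occur for some such triple with $G$ split
are those allowed by Theorem \ref{main}(a), with exactly the following
exceptions:
$$ \textstyle (r,\frac r2) \mbox{ for even $r \ge 2$}; \qquad (r-1,\frac
r2) \mbox{ for even $r \ge 4$}; \qquad (r,\frac{r+1}2),\
(r-1,\frac{r-1}2) \mbox{ for odd $r \ge 3$}. $$
\end{thm}

Through the local model diagram these results describe the nearby cycles of
Shimura varieties with Iwahori level structure, as in \cite{GH1}, \S 8.
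There $\mu$ is minuscule. If moreover $G$ is split, then by (d) the group
$(R^r\Psi_\mu)_w$ is one-dimensional, and the weights in degree $j > 0$ are
strictly larger than $j$. Corollary \ref{parahoric} treats parahoric level.

\medskip

On the way we refine the second theorem of \cite{GH2}, which concerns the
Wakimoto sheaves
$$ \widetilde M_{u,v} = \big( j_{u!}\Ql[\ell(u)] \star j_{v*}\Ql[\ell(v)]
\big) \big( \tfrac{\ell(u)+\ell(v)-\ell(uv)}{2} \big). $$

\begin{thm} \label{wakimoto}
For $u,v,w \in \Wt$, statements (a) and (c) of Theorem \ref{main} hold for
the groups $\cH^{j-\ell(uv)}(\widetilde M_{u,v})_w$, with $r = \ell(uv) -
\ell(w)$.
\end{thm}

Let us indicate what was known and what we borrow. The alternating sum of
the identities in (c) is property $(P)$ of \cite{GH1}. Corollary \ref{mult}
depends only on traces, and can also be approached through the center of
the Hecke algebra at $q=0$ \cite{Vi}. Traces do not determine the
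individual numbers $h_w^{j,i}$. For constant coefficients, the inequality
$i \le j$ also follows from alterations, used as in \cite{GH2}, \S 3. For
split groups over function fields and $w$ a translation, the top cohomology
in (d) can be read off from the equivalence of Arkhipov and Bezrukavnikov
\cite{AB}.

For minuscule $\mu$ and split $G$ the traces are $R$-polynomials \cite{Ha},
and analogues of (a) and (c) are known for open Richardson varieties and
for extensions between Verma modules; see Galashin and Lam \cite{GL} and Ko
and Mazorchuk \cite{KM}. The homotopies from which we build $\eta$, and
their product rule, are due to Gorsky, Hogancamp and Mellit \cite{GHM}, who
introduced them for Rouquier complexes of type $A$. Proving a Lefschetz
theorem by the five lemma, starting from exterior algebras, is the method
of Lam and Speyer \cite{LS} and of Mellit \cite{Me}. What we add in section
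\ref{sec:lefschetz} is that such homotopies exist for nearby cycles,
compatibly with the Wakimoto filtration of \cite{AB}. This gives (a) and
(c). Parts (d) and (b) are proved in section \ref{sec:extreme}, with the
help of a theorem of Rostami \cite{Ro}, and Theorem \ref{sharp} in section
\ref{sec:sharp}.

We do not obtain a formula for all the numbers $h^{j,i}_w$. As we show at
the end, they include the graded dimensions of all extension groups between
Verma modules in the principal block.

\section{From weights in each degree to polynomials in two variables}
\label{sec:poly}

Fix an isomorphism $\Ql \cong \mathbb C$. Let $D$ be the $\cB$-equivariant
bounded derived category of $\Fl$, with convolution $\star$ and unit
$\delta$. Morphisms and cohomology are taken over $k$. In the presence of
Weil structures Frobenius acts on them, and their {\em part of weight $n$}
is a sum of generalized eigenspaces. Ext groups are equivariant, whereas
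stalks and cohomology groups are not, unless we say so. Put
$$ Z = R\Psi_\mu(\tfrac d2), \qquad \Delta_w =
j_{w!}\Ql[\ell(w)](\tfrac{\ell(w)}2), \qquad \nabla_w =
j_{w*}\Ql[\ell(w)](\tfrac{\ell(w)}2). $$

We recall some standard facts (\cite{AB}, \cite{ALWY}). If $\ell(uv) =
\ell(u) + \ell(v)$ then $\Delta_u \star \Delta_v = \Delta_{uv}$ and
$\nabla_u \star \nabla_v = \nabla_{uv}$. The objects $\nabla_v$ and
$\Delta_{v^{-1}}$ are inverse to each other. For a simple reflection $s$
there is an exact sequence of perverse sheaves
\begin{equation} \label{eq:four}
0 \to \delta(\tfrac12) \to \Delta_s \to \nabla_s \to \delta(-\tfrac12) \to
0.
\end{equation}
By a theorem of Mirkovi\'c, $\Delta_u \star \nabla_v = \widetilde
M_{u,v}(\frac{\ell(uv)}2)$ is perverse. For $\lambda = \lambda_1 -
\lambda_2$ with $\lambda_1, \lambda_2$ dominant, put $J_\lambda =
\Delta_{t_{-\lambda_2}} \star \nabla_{t_{\lambda_1}}$; then $J_\lambda
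\star J_\nu = J_{\lambda+\nu}$. If $Y \cong \mathbb P^1$ is the line of
type $s$ through the points $w$ and $ws$, then for $\cF \in D$
\begin{equation} \label{eq:stalk}
(\cF \star IC_s)_w = R\Gamma(Y,\cF)[1], \qquad (\cF \star \Delta_s)_w =
R\Gamma_c(Y \setminus \{w\},\cF)[1](\tfrac12).
\end{equation}

The proof of Theorem \ref{main} uses only the following known properties of
nearby cycles.
\begin{enumerate}
\item[(N1)] $Z$ is an equivariant perverse Weil sheaf with support
$\bigcup_{w \in \Adm(\mu)} \cB_w$, and its cohomology is that of
$IC_\mu(\frac d2)$. In particular $\dim H^{-d}(\Fl,Z) = 1$, and $q^{m/2}$
is the only eigenvalue of Frobenius on $H^m(\Fl,Z)$. The complex $\pi_*Z$
is perverse and equivariant for the special parahoric subgroup.
\item[(N2)] For perverse $\cF \in D$, the complex $Z \star \cF$ is perverse
and isomorphic to $\cF \star Z$, functorially in $\cF$ and compatibly with
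Weil structures.
\item[(N3)] Over $k$, the sheaf $Z$ has a finite filtration with
subquotients of the form $J_\lambda$.
\end{enumerate}
For (N1) and (N2) see \cite{Ga}, \cite{HN}, \cite{GH1} in the settings of
\cite{GH2}, and \cite{Zhu}, \S 7, \cite{Ri}, \cite{HR}, \S 6 for general
groups in equal characteristic. Property (N3) is a formal consequence of
(N2), by \cite{AB}, Proposition 5; see also \cite{Zhu}, \S 7. For $p$-adic
groups the three properties are proved in \cite{AGLR} and \cite{ALWY}.

\medskip

For a mixed complex $\cF$ define a Laurent polynomial $\Phi_w(\cF)$ in $x$
and $y$ as follows: the coefficient of $x^ay^b$ is the dimension of the
part of weight $m + a$ of $H^m(\cF_w)$, where $m = -\ell(w) - b$. It is
coefficientwise subadditive in distinguished triangles. The shift $[1]$
multiplies it by $xy$, and the twist $(-\frac12)$ by $x$. It involves no
negative power of $y$ if $\cF$ is perverse, and no negative power of $x$ if
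and only if the complex $\cF_w$ has weights $\ge 0$. By (\ref{eq:stalk}),
\begin{equation} \label{eq:up}
\Phi_{ws}(\cF) = \Phi_w(\cF \star \Delta_s) \qquad \mbox{if $w < ws$.}
\end{equation}

The number $h_w^{j,i}$ is the coefficient of $x^{2i-j}y^{r-j}$ in
$\Phi_w(Z)$, so that (\ref{eq:GH}) reads $\deg_x \Phi_w(Z) \le r$. For any
$G$ we put
$$ K_{\mu,\lambda}(q) = \sum_i \dim \cH^{-\ell(\lambda) -
2i}(\pi_*Z)_\lambda \, q^i. $$
The numerical assertions of Theorem \ref{main} then take the following
form.

\begin{thm} \label{main2}
Let $w \in \Adm(\mu)$ and $r = d - \ell(w)$.
\begin{enumerate}
\item[(a)] $\Phi_w(Z)$ is a polynomial whose monomials have total degrees
in $\{r, r-2, r-4, \dots\}$.
\item[(b)] All $r+1$ monomials of degree $r$ occur in it.
\item[(c)] It is symmetric in $x$ and $y$.
\item[(d)] $\Phi_w(Z)(0,y) = y^{\ell(\lambda_w) - \ell(w)}
K_{\mu,\lambda_w}(y^2)$.
\end{enumerate}
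\end{thm}

\noindent{\em Proof of Corollary \ref{mult}, given Theorem \ref{main}.} Put
$\varepsilon_w = (-1)^{\ell(w)}$. The trace of $\Fr_q$ on $(R\Psi_\mu)_w$
is $\sum_{j,i} (-1)^{j-d} h_w^{j,i}q^i$, a polynomial with leading term
$\varepsilon_w q^r$. As in \cite{GH2}, \S 2, it also equals $\sum_{z \ge w}
\varepsilon_z m(R\Psi_\mu,z) P_{w,z}(q)$. Since $\deg P_{w,z} < \ell(z) -
\ell(w)$ for $z > w$, descending induction on $w$ shows that the terms with
$z > w$ are polynomials of degree less than $r$. \qed

\medskip

We shall compute $\Phi_w$ with weight complexes. The stalks of $IC_w$ have
cohomology only in degrees $2i - \ell(w)$, where Frobenius has the single
eigenvalue $q^i$ (\cite{KL}; the proof by Demazure resolutions applies to
every $\Fl$). Filtering by cells, one deduces that if $P$ and $P'$ are pure
of weight $0$, then both $H^n(P_w)$ and $\Ext^n(P,P')$ are pure of weight
$n$.

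Let $\cP \subset D$ be the full subcategory of finite direct sums of shifts
of the $IC_w$. It contains the pure complexes and is stable under $\star$
\cite{BBD}. For bounded complexes $C$, $C'$ over $\cP$, a {\em map of
bidegree $(i,n)$} is a family of morphisms $C^a \to C'^{\,a+i}[n]$. We use
only even $n$, so signs depend on $i$ alone. Let $\Gamma_wC$ be the complex
of graded vector spaces which has $H^n(C^i_w)$ in {\em degree} $i$ and {\em
level} $n + \ell(w)$. For a finite-dimensional space $H$ graded by degree
and level, let $\Phi(H)$ be the Laurent polynomial whose coefficient of
$x^ay^b$ is the dimension of $H$ in degree $-a$ and level $a-b$.

By a {\em weight-filtered} complex we mean an object $\cF$ of the filtered
version of $D$, with a Weil structure, whose finite increasing filtration
has $\gr_a\cF$ pure of weight $a$. Mixed perverse sheaves are canonically
of this kind. The connecting morphisms make the objects $C^{-a}(\cF) =
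\gr_a\cF[-a]$ into a complex $C(\cF)$ over $\cP$, with differential
$\partial$. The product filtration makes $\cF \star \cG$ weight-filtered,
and $C(\cF \star \cG) = C(\cF) \star C(\cG)$. An exact sequence of mixed
perverse sheaves gives a termwise split exact sequence of complexes,
because $\gr_a$ is exact and pure perverse sheaves are semisimple over $k$.

\begin{lem} \label{wc}
Let $\cF$ and $\cG$ be weight-filtered.
\begin{enumerate}
\item[(1)] The cohomology in degree $-a$ of the complex of sheaves
$\cH^n(C(\cF))$ is the graded piece of weight $n$ of $\cH^{n-a}(\cF)$. In
particular $\Phi_w(\cF) = \Phi(H(\Gamma_wC(\cF)))$.
\item[(2)] The chain maps $C(\cF) \to C(\cG)$ of bidegree $(i,n)$, modulo
homotopy, form the part of weight $n$ of $\Ext^{n+i}(\cF,\cG)$. A filtered
morphism $\cF \to \cG[n]$ which vanishes in $D$ induces a null-homotopic
map of bidegree $(0,n)$.
\end{enumerate}
\end{lem}

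\noindent{\em Proof.} The complexes in question are the $n$-th rows of the
$E_1$-pages of the spectral sequences of $\cF$ and of $R{\rm
Hom}(\cF,\cG)$. The $n$-th row is (pointwise) pure of weight $n$, so $E_2 =
E_\infty$. A filtered morphism defines a permanent cycle whose class in
$E_\infty$ is the image of its class in the abutment. \qed

\section{A Lefschetz theorem on each stratum} \label{sec:lefschetz}

We first prove general statements about complexes over $\cP$, and then
apply them to Wakimoto sheaves and to nearby cycles.

\subsection{Lefschetz modules}

Let $E$ be a Euclidean space with orthonormal basis $(e_i)$, and write
$s_\beta$ for the reflection along a unit vector $\beta$. By a {\em module}
we mean a finite-dimensional complex vector space $H$, graded by degree and
level, with operators $\xi(e)$ of bidegree $(-1,2)$, linear in $e \in E$,
and an operator $\omega$ of bidegree $(-2,4)$. No relations are imposed.
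For a skew-symmetric endomorphism $A$ of $E$ put
$$ \eta_A = \omega + \tfrac12 \sum_{i,j} (Ae_i,e_j)\, \xi(e_i)\xi(e_j). $$

For a unit vector $\beta$ let $H\langle\beta\rangle = Hn_- \oplus Hn_+$,
where $n_-$ and $n_+$ are symbols of bidegrees $(1,-1)$ and $(0,1)$. Define
$\theta(mn_-) = (-1)^{\deg m}mn_+$ and $\theta(mn_+) = 0$. We make
$H\langle\beta\rangle$ a module by means of the operators
\begin{equation} \label{eq:twist}
\xi'(e) = \xi(e) + (e,\beta)\theta, \qquad \omega' = \omega +
\xi(\beta)\theta .
\end{equation}
Note that $\Phi(H\langle\beta\rangle) = (x^{-1} + y^{-1})\Phi(H)$.

\begin{Def}
Let $g \in {\rm O}(E)$. A module $H$ is Lefschetz of type $g$ if the
following holds for all unit vectors $\beta_1, \dots, \beta_m$ $(m \ge 0)$
and all skew-symmetric $A$ such that
$$ (1+A) + s_{\beta_m} \cdots s_{\beta_1} g\, (1-A) $$
is invertible: the module $H\langle\beta_1\rangle \cdots
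\langle\beta_m\rangle$ has only even levels, and for each $n \ge 0$ the
operator $\eta_A^n$ maps its level $-2n$ bijectively onto its level $2n$.
\end{Def}

A {\em differential module} is a module with a differential of bidegree
$(1,0)$ which anticommutes with the $\xi(e)$ and commutes with $\omega$. We
call it Lefschetz if its cohomology is.

\begin{lem} \label{linear}
\begin{enumerate}
\item[(1)] A module concentrated in bidegree $(0,0)$ is Lefschetz of type
$1$.
\item[(2)] If $H$ is Lefschetz of type $g$, then $H\langle\beta\rangle$ is
Lefschetz of type $s_\beta g$.
\item[(3)] If two terms of a short exact sequence of differential modules
are Lefschetz of type $g$, so is the third.
\item[(4)] Let $H$ be Lefschetz of type $g$. Then its levels $\nu$ satisfy
$(-1)^\nu = \det g$, and $\Phi(H)$ is symmetric. For a suitable $A$, each
$\eta_A^n$ is injective on all levels $\le -2n$.
\item[(5)] Suppose moreover that all levels of $H$ are $\le j$, where $j
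\ge 0$, and let $\sigma \ne 0$ be homogeneous of level $-j$. Then $f\sigma
\neq 0$ for some product $f$ of operators $\xi(e)$, $\omega$ which has
bidegree $(-j,2j)$.
\end{enumerate}
\end{lem}

\noindent{\em Proof.} (1) We may assume $H = \mathbb C$. Then
$H\langle\beta_1\rangle \cdots \langle\beta_m\rangle$ is an exterior
algebra on $\theta_1, \dots, \theta_m$, with its $p$-th exterior power in
level $2p - m$, and $\eta_A$ is multiplication by
$$ \sum_{k<l} \big( (\beta_k,\beta_l) + (A\beta_k,\beta_l) \big)\,
\theta_k\theta_l. $$
By the hard Lefschetz theorem of symplectic linear algebra, it suffices to
see that the corresponding real alternating matrix is invertible. Let $(c_1,
\dots, c_m)$ be in its kernel, and put
$$ \phi = \sum_k c_k\beta_k, \qquad v_l = A\phi + \sum_{k \le l} c_k\beta_k
- \sum_{k > l} c_k\beta_k \quad (0 \le l \le m). $$
The $l$-th equation says that $v_{l-1} + v_l$ is orthogonal to $\beta_l$.
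Since $v_l - v_{l-1} = 2c_l\beta_l$, we get $v_l = s_{\beta_l}v_{l-1}$. Now
$v_0 = (A-1)\phi$ and $v_m = (A+1)\phi$, so the hypothesis on $A$ forces
$\phi = 0$. Then all $v_l$ vanish, and hence so do all $c_l$.

Part (2) is immediate from the definition. The operation
$\langle\beta\rangle$ is exact and commutes with taking cohomology, so (3)
follows from the five lemma.

(4) If $\det g = 1$, the $(-1)$-eigenspace of $g$ has even dimension. Choose
$A$ to be an automorphism of this eigenspace and zero on its orthogonal
complement. Then $(1+A) + g(1-A)$ is invertible, and the definition with $m
= 0$ gives all the claims. If $\det g = -1$, apply this to
$H\langle\beta\rangle$ for any $\beta$. It contains $Hn_+$ as a submodule,
and $\Phi(H)$ is symmetric if $(x^{-1}+y^{-1})\Phi(H)$ is.

(5) If $j$ is even, then $\eta_A^{j/2}\sigma \ne 0$. If $j$ is odd, then
$\eta_A^{(j+1)/2}(\sigma n_-) \ne 0$ in $H\langle\beta\rangle$. Its
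coefficient of $n_-$ has level $j+2$ and so vanishes. Its coefficient of
$n_+$ is a linear combination of elements $f\sigma$ of the required form.
\qed

\subsection{Homotopies on weight complexes}

Let $T$ be a maximal torus of $\cB$. We take $E = X^*(T) \otimes \mathbb
R$, with a $W$-invariant inner product, and write $\bar w$ for the image of
$w \in \Wt$ in $W$. Each $e \in E$ is an element of $H^2(BT) = {\rm
Hom}(\delta,\delta[2])$. It gives natural maps $e^L = e \star {\rm id}$ and
$e^R = {\rm id} \star e$ from $\cF$ to $\cF[2]$. These are multiplications
by equivariant cohomology classes of $\Fl$, and they act as zero on
cohomology sheaves. If we forget equivariance, $e^L$ becomes zero and $e^R$
becomes the Chern class attached to $e$. On $\cB_w$ we have $e^L = (\bar
w^{-1}e)^R$.

An equivariant class on a finite union of Schubert varieties is determined
by its restrictions to the $T$-fixed points. Therefore
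\begin{equation} \label{eq:casimir}
\sum_i (e_i^L)^2 = \sum_i (e_i^R)^2, \qquad \mbox{and $e^L = e^R$ if $e$ is
$W$-invariant.}
\end{equation}
The next definition is adapted from \cite{GHM}.

\begin{Def}
Let $g \in W$. A $g$-structure on a bounded complex $C$ over $\cP$ consists
of maps $\xi(e)$ of bidegree $(-1,2)$, linear in $e$, and a map $\omega$ of
bidegree $(-2,4)$, such that
$$ [\partial,\xi(e)] = e^L - (g^{-1}e)^R, \qquad [\partial,\omega] = \sum_i
\big(e_i^L + (g^{-1}e_i)^R\big)\xi(e_i). $$
It makes every $\Gamma_wC$ a differential module. We call it good if
$\Gamma_wC$ is Lefschetz of type $g\bar w^{-1}$ for all $w \in \Wt$.
\end{Def}

\begin{lem} \label{exist}
Let $0 = \cF_0 \subset \dots \subset \cF_n = \cF$ be a filtration of mixed
perverse sheaves, and put $\cG_k = \cF_k/\cF_{k-1}$. Assume that $e^L =
(g^{-1}e)^R$ on $\cF$ for all $e$, that $\Ext^3(\cF,\cF)$ has no part of
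weight $4$, and that $\Ext^*(\cG_k,\cG_l) = 0$ for $k < l$. Then $C(\cF)$
has a $g$-structure preserving all the subcomplexes $C(\cF_k)$.
\end{lem}

\noindent{\em Proof.} Let $\mathcal A$ be the complex of all maps $C(\cF)
\to C(\cF)$, and $\mathcal A'$ the subcomplex of those preserving the
filtration. The quotient is an iterated extension of the complexes of maps
$C(\cG_k) \to C(\cG_l)$ with $k<l$, which are acyclic by Lemma \ref{wc}(2).
So $\mathcal A' \to \mathcal A$ is a quasi-isomorphism.

By the same lemma, the cycle $e_i^L - (g^{-1}e_i)^R \in \mathcal A'$ is a
boundary in $\mathcal A$, hence in $\mathcal A'$. This gives $\xi(e_i) \in
\mathcal A'$. Next, $\sum_i (e_i^L + (g^{-1}e_i)^R)\xi(e_i)$ is a cycle by
(\ref{eq:casimir}). It has bidegree $(-1,4)$, so its class lies in the part
of weight $4$ of $\Ext^3(\cF,\cF)$. This gives $\omega \in \mathcal A'$.
\qed

\begin{lem} \label{step}
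Let $s$ be a simple reflection, with $\bar s = s_\alpha$. Let $C$ carry a
$g$-structure, and put $\beta = g\alpha$. Then $C' = C \star C(\Delta_s)$
carries a $g\bar s$-structure such that, whenever $w < ws$, there are a
quasi-isomorphism and an exact sequence of differential modules
$$ \Gamma_{ws}C \to \Gamma_wC', \qquad\quad 0 \to
(\Gamma_{ws}C)\langle\beta\rangle \to \Gamma_{ws}C' \to \Gamma_wC \to 0. $$
The structure on $C'$ is good if and only if the one on $C$ is.
\end{lem}

\noindent{\em Proof.} The complex $C(\Delta_s)$ is the restriction map
$IC_s = \Ql{}_{,\mathbb P^1}[1] \to \delta[1]$, in degrees $0$ and $1$. Let
$\gamma: \delta[1] \to IC_s[2]$ be the Gysin map of the base point, scaled
so that $\partial\gamma = 2\alpha$. Restricting to the two fixed points of
$\mathbb P^1$, we find
$$ (e,\alpha)[\partial,\gamma] = e^L - (s_\alpha e)^R. $$
Also $(\alpha^L - \alpha^R)\gamma = 0$, since $\alpha^L = \alpha^R$ on
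$\delta$.

On $C'$ put $\theta = {\rm id} \star \gamma$, with the usual sign, and
define $\xi'$ and $\omega'$ by (\ref{eq:twist}). Write
$$ e^{(0)} = e^L, \qquad e^{(1)} = (g^{-1}e)^R \star {\rm id} = {\rm id}
\star (g^{-1}e)^L, \qquad e^{(2)} = (s_\alpha g^{-1}e)^R. $$
Then $[\partial,\xi(e)] = e^{(0)} - e^{(1)}$ and
$[\partial,(e,\beta)\theta] = e^{(1)} - e^{(2)}$, which gives the identity
required of $\xi'$. Since $\xi(\beta)\theta = \sum_i \xi(e_i)
(e_i,\beta)\theta$, we also get
$$ [\partial,\omega'] = \sum_i \big(e_i^{(0)} + e_i^{(2)}\big)\xi(e_i) +
\big(\beta^{(0)} - \beta^{(1)}\big)\theta. $$
The relation $(\alpha^L - \alpha^R)\gamma = 0$ says $-\beta^{(1)}\theta =
\beta^{(2)}\theta$. So the right hand side is $\sum_i (e_i^{(0)} +
e_i^{(2)})\xi'(e_i)$, as required.

Now let $w < ws$, let $Y$ be the line through $w$ and $ws$, and let $U = Y
\setminus \{w\} \subset \cB_{ws}$. For $P \in \cP$, parity gives a
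functorial exact sequence
$$ 0 \to H^*_c(U,P) \to H^*(Y,P) \to H^*(P_w) \to 0. $$
Let $z \in \{w,ws\}$. By (\ref{eq:stalk}), the complex $\Gamma_z(P \star
C(\Delta_s))$ is the restriction map $H^*(Y,P) \to H^*(P_z)$, and $\gamma$
acts through the Gysin map of the point $z \in Y$. The complex $P$ is
constant on $U \cong \mathbb A^1$. Hence both restriction maps kill
$H^*_c(U,P)$, and the Gysin map of $ws$ is an isomorphism $H^n(P_{ws}) \to
H^{n+2}_c(U,P)$. Its target has level $n + 1 + \ell(z)$.

Let $P$ run through the terms of $C$. For $z = w$, the spaces $H^*_c(U,P)$
form a subcomplex killed by $\theta$. It is a copy of $\Gamma_{ws}C$, and
the quotient is acyclic. For $z = ws$, the spaces $H^*(P_{ws})$ and
$H^*_c(U,P)$ form the two halves of a copy of
$(\Gamma_{ws}C)\langle\beta\rangle$. The quotient is $\Gamma_wC$, with
$\theta$ acting as zero.

The last assertion now follows from Lemma \ref{linear}(2) and (3). Indeed,
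the type demanded of both $\Gamma_{ws}C$ and $\Gamma_wC'$ is $g\bar s\bar
w^{-1}$. The type demanded of both $\Gamma_wC$ and $\Gamma_{ws}C'$ is $g\bar
w^{-1} = s_\beta \cdot g\bar s\bar w^{-1}$. \qed

\medskip

The underlying exact sequence of complexes does not involve the
$g$-structure. So for every weight-filtered $\cF$ it gives
\begin{equation} \label{eq:down}
\Phi_w(\cF) \le \Phi_{ws}(\cF \star \Delta_s) + (x+y)\,\Phi_{ws}(\cF)
\qquad \mbox{if $w < ws$.}
\end{equation}

\subsection{Application to Wakimoto sheaves}

\begin{stz} \label{wak.good}
Let $M = \Delta_u \star \nabla_v$, and let $V$ be a Frobenius module of
weight $0$. Then $C(M)$ admits a $\bar u\bar v$-structure, and every $\bar
u\bar v$-structure on $C(M \otimes V)$ is good.
\end{stz}

\noindent{\em Proof.} We have $e^L = (\bar u^{-1}e)^R$ on $\Delta_u$ and
$e^L = (\bar v^{-1}e)^R$ on $\nabla_v$. Hence $e^L = (\bar v^{-1}\bar
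u^{-1}e)^R$ on $M$. As $M$ is invertible, $\Ext^3(M,M) = H^3(BT) = 0$. So
Lemma \ref{exist} applies, with $n=1$.

For the second claim we may move the length zero part of $v$ into $u$, and
choose a reduced expression $v = s_1 \cdots s_n$. By Lemma \ref{step}, a
given structure is good if the induced $\bar u$-structure on
$$ C' = C(M \otimes V) \star C(\Delta_{s_n}) \star \dots \star
C(\Delta_{s_1}) $$
is good. Now $C'$ comes from a weight-filtered complex whose underlying
object is $\Delta_u \otimes V$. By Lemma \ref{wc}(1), the cohomology of
$\Gamma_wC'$ is zero for $w \ne u$, and lies in bidegree $(0,0)$ for $w =
u$. We conclude by Lemma \ref{linear}(1). \qed

\medskip

\noindent{\em Proof of Theorem \ref{wakimoto}.} Statement (c) follows from
the proposition and Lemma \ref{linear}(4). Since $M$ is perverse,
$\Phi_w(M)$ involves no negative power of $y$. By symmetry it is a
polynomial. It remains to bound its total degree:
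\begin{equation} \label{eq:degree}
\deg \Phi_w(\Delta_u \star \nabla_v) \le \ell(uv) - \ell(w).
\end{equation}
If $\ell(u) = 0$ we may assume $u = 1$. The bound then follows by induction
on $\ell(v)$ from (\ref{eq:up}) and (\ref{eq:down}), as $\nabla_v \star
\Delta_s = \nabla_{vs}$ for $vs < v$.

For general $u$ we follow the induction of \cite{GH2}, Proposition 4.4.
Assume (\ref{eq:degree}) for $u$ and all $v$, and let $us > u$. If $sv < v$,
then $\Delta_{us} \star \nabla_v = \Delta_u \star \nabla_{sv}$ and we are
done. If $sv > v$, then (\ref{eq:four}) gives
$$ \Phi_w(\Delta_{us} \star \nabla_v) \le \Phi_w(\Delta_u \star
\nabla_{sv}) + (x^{-1} + y^{-1})\,\Phi_w(\Delta_u \star \nabla_v). $$
In this case $uv < usv$ by \cite{GH2}, Lemma 4.3, so both terms have degree
at most $\ell(usv) - \ell(w)$. \qed

\subsection{Application to nearby cycles}

\begin{lem} \label{Zprop}
\begin{enumerate}
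\item[(1)] $Z$ has a Frobenius-stable filtration with subquotients $\cG_k =
J_{\lambda_k} \otimes V_k$, such that Frobenius is unipotent on $V_k$,
$\ell(\lambda_k) \le d$, and $\Ext^*(\cG_k,\cG_l) = 0$ for $k<l$.
\item[(2)] We have $e^L = e^R$ on $Z$ for all $e \in E$.
\end{enumerate}
\end{lem}

\noindent{\em Proof.} (1) We argue as in \cite{AB}. Let $\hgt: \Lambda \to
\Z$ be the homomorphism which agrees with $\ell$ on dominant elements. For
$\kappa$ sufficiently dominant,
$$ \Ext^*(J_\lambda,J_\nu) = \Ext^*(\nabla_{t_{\lambda+\kappa}},
\nabla_{t_{\nu+\kappa}}). $$
This vanishes unless $\lambda = \nu$ or $\hgt(\lambda) > \hgt(\nu)$. For
$\lambda = \nu$ it is $H^*(BT)$, which is zero in degree $1$. List the
distinct $\lambda$ occurring in (N3) as $\lambda_1, \lambda_2, \dots$, with
$\hgt$ weakly increasing. The vanishing of $\Ext^1$ lets us rearrange the
filtration so that its $k$-th subquotient is a sum of copies of
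$J_{\lambda_k}$. The vanishing of Hom makes this filtration unique, hence
Frobenius-stable.

The elements $t_{\lambda_k}$ lie in $\Adm(\mu)$, so $\ell(\lambda_k) \le d$
and $\hgt(\lambda_k) \equiv d \pmod 2$. We have $R\Gamma(\Fl,J_\lambda) =
\Ql[\hgt(\lambda)](\frac{\hgt(\lambda)}2)$. By parity,
$V_k(\frac{\hgt(\lambda_k)}2)$ is a subquotient of
$H^{-\hgt(\lambda_k)}(\Fl,Z)$. So $V_k$ is unipotent by (N1).

(2) Let $\bar s = s_\alpha$. The Yoneda class of (\ref{eq:four}) is the
composite of the Gysin and restriction maps, a non-zero multiple of $\alpha
\in \Ext^2(\delta,\delta)$. By (N2), convolving (\ref{eq:four}) with $Z$ on
either side gives two isomorphic exact sequences, and the isomorphism is
the same automorphism $\varphi$ of $Z$ at both ends. Hence $\varphi\alpha^R
= \alpha^L\varphi = \varphi\alpha^L$. The vectors $\alpha$ and the
$W$-invariant vectors span $E$, so (\ref{eq:casimir}) finishes the proof.
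\qed

\begin{stz} \label{Zgood}
The complex $C(Z)$ has a good $1$-structure.
\end{stz}

\noindent{\em Proof.} The groups $\Ext^*(J_\lambda,J_\nu) =
\Ext^*(J_{\lambda-\nu},\delta)$ are the abutment of a spectral sequence
beginning with $H^*(BT) \otimes H^*((J_{\lambda-\nu})_1)^\vee$. The stalk
$(J_{\lambda-\nu})_1$ has weights $\ge 0$ by Theorem \ref{wakimoto}. So
$\Ext^3(J_\lambda,J_\nu)$ has weights $\le 3$, and so does $\Ext^3(Z,Z)$.

By Lemmas \ref{Zprop} and \ref{exist}, $C(Z)$ has a $1$-structure
compatible with the filtration. The structures induced on the subquotients
$C(\cG_k)$ are good by Proposition \ref{wak.good}. Now apply Lemma
\ref{linear}(3). \qed

\medskip

\noindent{\em Proof of Theorem \ref{main}(a) and (c).} By Lemma
\ref{Zprop}(1), the eigenvalues on the stalks of $Z$ are integral powers of
$q^{1/2}$, and $\Phi_w(Z) \le \sum_k \dim V_k \cdot \Phi_w(J_{\lambda_k})$.
So $\Phi_w(Z)$ is a polynomial of degree at most $r$, by Theorem
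\ref{wakimoto}. We have $\det \bar w = (-1)^r$, and level $\nu$ corresponds
to weight $\nu + r$ in $(R\Psi_\mu)_w$. Hence Proposition \ref{Zgood} and
Lemma \ref{linear}(4) show that all these weights are even, and they give
(c). \qed

\begin{kor} \label{positive}
For each simple reflection $s$, all stalks of $Z$ and of $Z \star \Delta_s
\cong \Delta_s \star Z$ have weights $\ge 0$.
\end{kor}

\noindent{\em Proof.} For $Z$ this is part of (a). By Proposition
\ref{Zgood} and Lemma \ref{step}, $\Phi_w(Z \star \Delta_s)$ is symmetric.
It involves no negative power of $y$, by (N2). \qed

\section{The smallest and the largest weights} \label{sec:extreme}

\subsection{Weight $j$ in degree $j$}

For a complex $K$ of Frobenius modules let $H^m_\pure(K)$ be the part of
weight $m$ of $H^m(K)$. If $K' \to K \to K''$ is a distinguished triangle
and $K'$ has weights $\ge 0$, then $H^*_\pure(K) \to H^*_\pure(K'')$ is
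surjective. By Corollary \ref{positive}, $R\Gamma_c(U,Z)$ has weights $\ge
0$ whenever $U$ is paved by affine spaces contained in Schubert cells.

\begin{lem} \label{surj}
The restriction map $H^*_\pure(\Fl,Z) \to H^*_\pure(Z_w)$ is surjective for
all $w$.
\end{lem}

\noindent{\em Proof.} If $\ell(w) = 0$ this follows from the preceding
remarks, since the complement of the point $w$ is a union of cells. Assume
the statement for $w$, let $ws > w$, and let $Y$ be the line through $w$
and $ws$. By (\ref{eq:stalk}) and Corollary \ref{positive}, $R\Gamma_c(Y
\setminus \{ws\},Z)$ has weights $\ge 0$. So a given class in
$H^*_\pure(Z_{ws})$ lifts to some $\phi \in H^*_\pure(Y,Z)$. Choose $\psi
\in H^*_\pure(\Fl,Z)$ with the same value at $w$. Then $\phi - \psi|_Y$
comes from $H^*_c(Y \setminus \{w\},Z)$. As $Z$ is constant on this affine
line, $\phi - \psi|_Y$ vanishes at $ws$. \qed

\medskip

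Let $\mathcal Q \supset \cB$ be a parahoric subgroup with Weyl group
$W_{\mathcal Q}$, and let $w$ be minimal in $wW_{\mathcal Q}$. Then $Y =
w\mathcal Q/\cB$ is a flag variety with cells $Y_z = Y \cap \cB_{wz} \cong
\mathbb A^{\ell(z)}$, for $z \in W_{\mathcal Q}$. Let $U_n \subset Y$ be
the union of the cells of dimension at least $n$.

\begin{lem} \label{fiber}
For all $n \ge 0$ the map $H^*_{c,\pure}(U_{n+1},Z) \to
H^*_{c,\pure}(U_n,Z)$ is zero, and
$$ H^m_{c,\pure}(U_n,Z) \cong \bigoplus_{\ell(z) = n}
H^{m-2n}_\pure(Z_{wz})(-n). $$
In particular $H^*_\pure(Y,Z) \cong H^*_\pure(Z_w)$.
\end{lem}

\noindent{\em Proof.} We claim that the cup product
$$ H^*_\pure(\Fl,Z) \otimes H^*_c(U_n) \to H^*_{c,\pure}(U_n,Z) $$
is surjective. With a cell $Y_z$ in place of $U_n$ this is Lemma
\ref{surj}. Since $H^*_c(U_n)$ surjects onto $\bigoplus_{\ell(z) = n}
H^*_c(Y_z)$, the claim follows by descending induction on $n$.

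We have $H^*_c(U_n) = H^{\ge 2n}(Y)$, and the ring $H^*(Y)$ is generated by
the classes $e^R$. So the image of $H^*_c(U_{n+1})$ in $H^*_c(U_n)$ is
$\sum_e e^R H^*_c(U_n)$. But $e^R$ kills $H^*(\Fl,Z)$, because it acts as
$e^L$ by Lemma \ref{Zprop}(2). This proves the first assertion. The second
follows from the long exact sequence for $U_{n+1} \subset U_n$, as
$R\Gamma_c(U_{n+1},Z)$ has weights $\ge 0$. \qed

\begin{kor} \label{parahoric}
Consider the nearby cycles at level $\mathcal Q$, that is, the direct image
of $R\Psi_\mu$ on the flag variety of $\mathcal Q$. In degree $j - d$, the
eigenvalues of Frobenius on its stalk at $w\mathcal Q$ are powers $q^i$
with $j \le 2i \le 2j$. For $j = 2i$ the multiplicity of $q^i$ is
$h_w^{2i,i}$.
\end{kor}

\noindent{\em Proof.} The stalk is $R\Gamma(Y,R\Psi_\mu)$. The cell $Y_z$
contributes the stalk at $wz$, with $(j,i)$ shifted by
$(2\ell(z),\ell(z))$. Use Theorem \ref{main}(a) and Lemma \ref{fiber}. \qed

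\medskip

Let $\approx$ be the equivalence relation on $\Wt$ generated by
$$ \min(z,zs) \approx \min(z,sz) \qquad (z \in \Wt,\ s \mbox{ simple}). $$

\begin{lem} \label{constant}
The graded dimension of $H^*_\pure(Z_w)$ depends only on the class of $w$.
\end{lem}

\noindent{\em Proof.} By (\ref{eq:stalk}) and Lemma \ref{fiber} for
$W_{\mathcal Q} = \{1,s\}$, we have
$$ H^*_\pure\big((Z \star IC_s[-1])_z\big) \cong
H^*_\pure(Z_{\min(z,zs)}). $$
The proof used only Corollary \ref{positive} and Lemma \ref{Zprop}(2).
These are symmetric under inversion in the loop group, which reverses
convolution. Hence also
$$ H^*_\pure\big((IC_s[-1] \star Z)_z\big) \cong
H^*_\pure(Z_{\min(z,sz)}). $$
The left hand sides agree by (N2). \qed

\medskip

We need the following result about Iwahori-Weyl groups.

\begin{thm}[Rostami \cite{Ro}] \label{rostami}
Suppose $w \in \Wt$ is not a translation. Then a sequence of
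length-preserving conjugations by simple reflections leads from $w$ to an
element $w'$ such that $\ell(sw's) = \ell(w') + 2$ for some simple
reflection $s$.
\end{thm}

We also recall a standard fact about Coxeter groups:
\begin{equation} \label{eq:cox}
\mbox{if $\ell(sws) = \ell(w)$ and $sws \ne w$, then exactly one of $sw$,
$ws$ is longer than $w$.}
\end{equation}

\begin{lem} \label{classes}
Each set $\Adm(\nu)$ is a union of classes. For $w \in \Adm(\mu)$ there is
a dominant $\lambda$ such that $w$ is equivalent to all $W$-conjugates of
$t_\lambda$, and $\Adm(\lambda)$ is the smallest admissible set containing
$w$.
\end{lem}

\noindent{\em Proof.} Suppose $\min(z,zs) \le t$, where $t$ is conjugate to
$t_\nu$. By the lifting property, either $z \le t$, or $z \le ts$ and $t <
ts$. In the second case $t' = sts$ is a translation of the same length as
$t$, and $t' < st' = ts$. So $\min(z,sz) \le t'$. In both cases $\min(z,sz)
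\in \Adm(\nu)$. The converse is symmetric, and the first claim follows.

If $ws > w$, then taking $z = ws$ gives $w \approx \min(ws,sws)$, and
similarly if $sw > w$. Hence $w \approx ws$ if $\ell(sws) = \ell(w)+2$. By
(\ref{eq:cox}), we also get $w \approx sws$ if $\ell(sws) = \ell(w)$. In
particular conjugate translations are equivalent.

The class of $w \in \Adm(\mu)$ is finite. By Theorem \ref{rostami}, an
element of maximal length in it is a translation; let $t_\lambda$ be its
dominant conjugate. Then $w \in \Adm(\nu)$ if and only if all conjugates of
$t_\lambda$ lie in $\Adm(\nu)$, that is, if and only if $\Adm(\lambda)
\subset \Adm(\nu)$. \qed

\medskip

\noindent{\em Proof of Theorem \ref{main}(d).} By (N1), the constituents of
$\pi_*Z$ are twists of intersection complexes $IC_\nu$ of orbits contained
in the closure of the orbit of $\mu$. All these orbits have dimension
$\equiv d \pmod 2$. So the cohomology and the stalks of the constituents
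lie in degrees $\equiv d \pmod 2$, and the long exact sequences attached to
a composition series break into short ones. It now follows from (N1) that
every constituent is pure of weight $0$, and that $IC_\mu$ is among them.
Thus the stalks of $\pi_*Z$ are pure of weight $0$, and they are non-zero
in degree $-d$ on the whole support.

Let $\lambda = \lambda_w$ be given by Lemma \ref{classes}, and let $t$ be
the conjugate of $t_\lambda$ which is minimal in $tW$. By Lemmas
\ref{constant} and \ref{fiber},
$$ \dim H^m_\pure(Z_w) = \dim H^m_\pure(Z_t) = \dim
\cH^m(\pi_*Z)_\lambda. $$
This is the formula for $h_w^{2i,i}$, and (c) gives the one for
$h_w^{r,r-i}$. It shows that $h_w^{0,0} \ge 1$. Equality follows from Lemma
\ref{surj} and (N1). \qed

\subsection{Weight $2j$ in degree $j$}

\noindent{\em Proof of Theorem \ref{main}(b).} Let $\mathcal E$ be the
direct sum of the cohomology sheaves of all the complexes $\cH^n(C(Z))$. By
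Lemma \ref{wc}(1) it is the associated graded of $\bigoplus_m \cH^m(Z)$. It
is constant along each cell, and its stalk at $z$ is $H(\Gamma_zC(Z))$.
Since $e^L$ and $e^R$ kill cohomology sheaves, the maps $\xi(e)$ and
$\omega$ of Proposition \ref{Zgood} induce endomorphisms of the sheaf
$\mathcal E$.

By (a), the sheaf $\cH^{-d}(Z)$ is pointwise pure, so it is a summand of
$\mathcal E$. Hence a generator of $H^{-d}(\Fl,Z)$ defines a global section
$\sigma$ of $\mathcal E$. By (d) and Lemma \ref{surj}, $\sigma_z \ne 0$ for
all $z \in \Adm(\mu)$.

Given $0 \le j \le r$, choose $z \in \Adm(\mu)$ with $z \ge w$ and $\ell(z)
= d - j$. The element $\sigma_z$ has level $-j$, and by (a) all levels of
$\mathcal E_z$ are $\le j$. Lemma \ref{linear}(5) gives a product $f$ of
bidegree $(-j,2j)$ with $(f\sigma)_z \ne 0$. Now $f\sigma$ is a global
section of the graded piece of weight $2j - d$ of $\cH^{j-d}(Z)$. Its
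support is closed and contains $\cB_z$, so it contains $w$. Therefore
$h_w^{j,j} \ne 0$. \qed

\section{Sharpness of the bounds} \label{sec:sharp}

In the notation of section \ref{sec:poly}, Theorem \ref{sharp} reads as
follows. Call a monomial $x^ay^b$ {\em allowed} if $a, b \ge 0$ and $a + b
\in \{r, r-2, \dots\}$.

\begin{thm} \label{sharp2}
For some $(G,\mu,w)$ with $\ell(\mu) - \ell(w) = r$, all allowed monomials
occur in $\Phi_w(Z)$. An allowed monomial occurs for some such triple with
$G$ split if and only if it has degree $r$ or is different from $1$, $x$,
$y$ and $xy$.
\end{thm}

The monomial $xy$ lies on neither of the edges computed in Theorem
\ref{main2}(d), and we need two lemmas to treat it.

\begin{lem} \label{divisible}
Let $n$ be the rank of $1 - \bar w$ on $E$. Then $\Phi_w(Z)$ is $(x+y)^n$
times a polynomial with non-negative coefficients.
\end{lem}

\noindent{\em Proof.} Taking the $T$-equivariant cohomology of the stalks
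at $w$ turns $C(Z)$ into a bounded complex $K$ of free graded
$H^*(BT)$-modules, with $K \otimes_{H^*(BT)} \mathbb C = \Gamma_wC(Z)$. The
map $\xi(e)$ is a null-homotopy for multiplication by $e - \bar we$ on $K$.
Choose a basis $f_1, f_2, \dots$ of $E$ whose first $n$ vectors span the
image of $1 - \bar w$. Then $\Gamma_wC(Z)$ is quasi-isomorphic to the
tensor product of $K$ with the Koszul complexes of the $f_i$. The cone of a
null-homotopic map splits, so each of the first $n$ factors replaces $K$ by
the sum of $K$ and its shift by the bidegree $(-1,2)$.

Thus $\Phi_w(Z)$ is $(x+y)^n$ times a Laurent polynomial with non-negative
coefficients. The latter has no negative exponents, because $\Phi_w(Z)$ has
none. \qed

\begin{lem} \label{second}
Let $w$ be minimal in $wW$. Then the coefficient of $x^1$ in $\Phi_w(Z)$ is
$\sum_s \Phi_{ws}(Z)(0,y)$, where $s$ runs over the simple reflections of
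$W$.
\end{lem}

\noindent{\em Proof.} Let $Y$ be the fiber of $\pi$ through $w$, and take
the part of weight $m+1$ of the exact sequence
$$ H^m(Y,Z) \to H^m(Z_w) \to H^{m+1}_c(U_1,Z) \to H^{m+1}(Y,Z). $$
The first term vanishes, because the stalks of $\pi_*Z$ are pure. By Lemma
\ref{fiber}, the last map vanishes and the third term is $\bigoplus_s
H^{m-1}_\pure(Z_{ws})(-1)$. \qed

\medskip

\noindent{\em Proof of Theorem \ref{sharp2}.} We begin with the examples,
which we take over $\F_q(\!(t)\!)$. By the K\"unneth formula for nearby
cycles (\cite{Il}, 4.7), $\Phi_w(Z)$ is multiplicative for products of
groups. In each case below $w$ is the element of length zero in
$\Adm(\mu)$, and we use Theorem \ref{main2}.
\begin{enumerate}
\item[(i)] For $\GL_2$ and $\mu = (1,0)$ we have $r = 1$ and $\Phi_w(Z) = x
+ y$.
\item[(ii)] For $\GL_{m+1}$ and $\mu = (1,0,\dots,0,-1)$ we have $r = 2m$
and $K_{\mu,0} = q + \dots + q^m$. So $\Phi_w(Z) \ge x^2 + y^2$.
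\item[(iii)] Let $G$ be the Weil restriction of $\GL_2$ from a ramified
separable quadratic extension, and let $\mu = ((1,0),(1,0))$. Then $r = 2$.
Under the Satake equivalence for ramified groups \cite{Ri}, $\pi_*Z$
corresponds to the tensor square of the standard representation of $\GL_2$.
So $K_{\mu,\lambda_w} = 1 + q$, and $\Phi_w(Z) \ge 1 + x^2 + xy + y^2$.
\end{enumerate}
A product of $\lfloor r/2 \rfloor$ copies of (iii), with one copy of (i) if
$r$ is odd, proves the first assertion. For split groups, all monomials of
degree $r$ occur by Theorem \ref{main2}(b). Let $2 \le n < r$ with $n
\equiv r \pmod 2$. The product of (ii), for $2m = r-n+2$, with $n-2$ copies
of (i) has $\Phi_w(Z) \ge (x^2+y^2)(x+y)^{n-2}$. This contains $x^2$ and
$y^2$ if $n = 2$, and all monomials of degree $n$ if $n \ge 3$.

Now let $G$ be split. We must show that $1$, $x$, $y$ and $xy$ occur only
when their degree is $r$. We have $K_{\mu,\mu} = 1$, and
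$K_{\mu,\lambda}(0) = 0$ for $\lambda \ne \mu$. So Theorem \ref{main2}(d)
gives:
\begin{equation} \label{eq:edge}
\Phi_w(Z)(0,y) \mbox{ either equals $y^r$ or is divisible by
$y^{\ell(\lambda_w) - \ell(w) + 2}$.}
\end{equation}
Here $\ell(\lambda_w) \ge \ell(w)$, with equality only if $w$ is a
translation. This settles $1$ and $y$, and by symmetry $x$.

Suppose that $xy$ occurs. Then $r$ is even, and so is the rank of $1 - \bar
w$. If $w$ is not a translation, Lemma \ref{divisible} shows that $y^2$
occurs as well, and (\ref{eq:edge}) gives $r = 2$.

If $w$ is a translation, we may replace it by any $W$-conjugate. Indeed,
let $sws \ne w$. By (\ref{eq:cox}) we may assume, after exchanging $w$ and
$sws$ if necessary, that $ws < w$. Then (\ref{eq:up}), its left-handed
version and (N2) give
$$ \Phi_w(Z) = \Phi_{ws}(Z \star \Delta_s) = \Phi_{ws}(\Delta_s \star Z) =
\Phi_{sws}(Z). $$
So we may assume that $w$ is minimal in $wW$. By Lemma \ref{second}, the
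monomial $y$ occurs in some $\Phi_{ws}(Z)$ with $ws > w$. By the case
already treated, $r - 1 = 1$. \qed

\bigskip

We close by explaining what a formula for all of $\Phi_w(Z)$ would contain.
Let $G$ be split and $\mu$ regular, and let $t$ be the conjugate of $t_\mu$
which is minimal in $Wt$. For $u, v \in W$ we have $\ell(utv^{-1}) =
\ell(u) + \ell(t) - \ell(v)$. Hence
$$ \Phi_{utv^{-1}}(Z) = \Phi_{ut}(Z \star \nabla_v) = \Phi_{ut}(\nabla_v
\star Z) = \Phi_{ut}(\nabla_v \star \Delta_t) = \Phi_u(\nabla_v). $$
The first equality follows from (\ref{eq:up}) and the second from (N2). The
third holds because $t$ is the only admissible element of $Wt$ and
$\Phi_t(Z) = 1$. The fourth holds because $\Delta_z \star \Delta_t =
\Delta_{zt}$ for $z \in W$. The polynomials $\Phi_u(\nabla_v)$ record the
graded extension groups between Verma modules (see \cite{GL}, \cite{KM}),
for which we know of no general closed formula.

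\begin{thebibliography}{ALWY}

\bibitem[AB]{AB} S. Arkhipov, R. Bezrukavnikov, {\em Perverse sheaves on
affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c co, T. Richarz,
{\em On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[ALWY]{ALWY} J. Ansch\"utz, J. Louren\c co, Z. Wu, J. Yu, {\em
Gaitsgory's central functor and the Arkhipov-Bezrukavnikov equivalence in
mixed characteristic}, arXiv:2311.04043.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem[Ga]{Ga} D. Gaitsgory, {\em Construction of central elements in the
affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[GH1]{GH1} U. G\"ortz, T. Haines, {\em The Jordan-H\"older series
for nearby cycles on some Shimura varieties and affine flag varieties}, J.
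reine angew. Math. 609 (2007).

\bibitem[GH2]{GH2} U. G\"ortz, T. Haines, {\em Bounds on weights of nearby
cycles and Wakimoto sheaves on affine flag manifolds}, Manuscripta Math.
120 (2006); arXiv:math/0502499.

\bibitem[GHM]{GHM} E. Gorsky, M. Hogancamp, A. Mellit, {\em Tautological
classes and symmetry in Khovanov-Rozansky homology}, arXiv:2103.01212.

\bibitem[GL]{GL} P. Galashin, T. Lam, {\em Positroids, knots, and
$q,t$-Catalan numbers}, Duke Math. J. 173 (2024).

\bibitem[Ha]{Ha} T. Haines, {\em The combinatorics of Bernstein functions},
Trans. Amer. Math. Soc. 353 (2001).

\bibitem[HN]{HN} T. Haines, B. C. Ng\^o, {\em Nearby cycles for local
models of some Shimura varieties}, Compositio Math. 133 (2002).

\bibitem[HR]{HR} T. Haines, T. Richarz, {\em The test function conjecture
for parahoric local models}, J. Amer. Math. Soc. 34 (2021).

\bibitem[Il]{Il} L. Illusie, {\em Autour du th\'eor\`eme de monodromie
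locale}, Ast\'erisque 223 (1994).

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, {\em Schubert varieties and
Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem[KM]{KM} H. Ko, V. Mazorchuk, {\em Graded extensions of Verma
modules}, arXiv preprint.

\bibitem[LS]{LS} T. Lam, D. Speyer, {\em Cohomology of cluster varieties,
I: Locally acyclic case}, Algebra Number Theory 16 (2022).

\bibitem[Lu]{Lu} G. Lusztig, {\em Singularities, character formulas, and a
$q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).

\bibitem[Me]{Me} A. Mellit, {\em Cell decompositions of character
varieties}, arXiv:1905.10685.

\bibitem[Ri]{Ri} T. Richarz, {\em Affine Grassmannians and geometric Satake
equivalences}, Int. Math. Res. Not. (2016); arXiv:1311.1008.

\bibitem[Ro]{Ro} S. Rostami, {\em Conjugacy classes of non-translations in
affine Weyl groups and applications to Hecke algebras}, Trans. Amer. Math.
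Soc. 368 (2016); arXiv:1306.5255.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, {\em The pro-$p$-Iwahori-Hecke algebra
of a reductive $p$-adic group, II}, M\"unster J. Math. 7 (2014).

\bibitem[Zhu]{Zhu} X. Zhu, {\em On the coherence conjecture of Pappas and
Rapoport}, Ann. of Math. 180 (2014).

\end{thebibliography}

\end{document}
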